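# Non-linear reinforcement in weighted networks: two hubs and a condensed link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weighted growing network of Barrat, Barthélemy and Vespignani when the traffic induced by a new link grows as a power $s^a$, $0<a<1$, of the strength of its target. We prove that, with probability one, the connection between two vertices captures asymptotically all the weight, and each of them receives half of the links. The other weights and strengths follow exact power laws with exponent $3-2a$. The same exponent governs the degrees of a sub-extensive core, which disappears for $a>1/2$. The amplitudes are explicit and no mean-field approximation is used.

---

Transportation, communication and collaboration networks are heterogeneous in two ways: their vertices have very different numbers of connections, and these connections carry very different loads [1]. Preferential attachment accounts for the first feature [2]. Barrat, Barthélemy and Vespignani (BBV) accounted for both with a model in which newcomers prefer busy vertices, and each new link adds a fixed amount of traffic to the links already present at its target [3]. In that model the traffic of a vertex is proportional to its degree, whereas in the airport network it grows faster [1]. BBV therefore proposed letting the induced traffic depend on the size of the target. The rate equations then no longer close, since the growth of a vertex depends on the state of all its neighbors.

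In this Letter we determine rigorously the large-size behavior of this non-linear model. An arbitrarily small power-law term in the coupling changes the outcome completely. The weight condenses on one connection, whose two ends become equal hubs. Around them power laws survive, with new exponents that depend only on the exponent of the coupling.

A weighted network assigns a weight $w_e$ to each link $e$. The degree $k_i$ counts the links of vertex $i$. Its strength and the total weight are

$$s_i=\sum_{e\ni i}w_e,\qquad W=\sum_e w_e=\tfrac12\sum_i s_i .$$

The usual exponents are defined by $P(k)\propto k^{-\gamma}$, $P(w)\propto w^{-\alpha}$ and $s\propto k^\beta$. For a constant induced traffic $\delta_0$, BBV found $\gamma=(4\delta_0+3)/(2\delta_0+1)$, $\alpha=2+1/\delta_0$ and $\beta=1$ [3].

Later analytical work treated correlations in this linear model [4], random couplings [5], and rules that reinforce links directly [6,7]. The closest study is Ref. [5], where a power-law coupling with a saturation scale was explored numerically. We treat couplings without saturation, for which we know of no previous solution. An analogy is offered by unweighted trees with attachment rate $k^p$, $p>1$. There a single vertex attracts almost all links, and all but finitely many of them if $p>2$ [8,9]. We recover this threshold, but the two hubs and the power laws have no counterpart in those trees. Sub-extensive scale-free cores are known to arise from redirection [10], and localization on one edge from strongly reinforced walks on fixed graphs [11].

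The model starts from a finite graph with unit weights and no loops or isolated vertices. At each step one vertex $I$ is drawn, and all its links are reinforced:

$$\mathbb P(I=i)=\frac{s_i}{2W},\qquad w_e\to w_e\,[1+q(s_I)]\quad(e\ni I),\qquad q(s)=\frac{f(s)}{s}. \tag{1}$$

After every $m$ draws a new vertex is inserted and joined to the drawn vertices by $m$ links of unit weight. A vertex drawn repeatedly receives parallel links, which cannot happen for $m=1$. Thus vertex $j$ enters at step $mj$, and $N$ vertices have been added after $n=mN$ steps. The induced traffic $f$ is any positive $C^1$ function on $[1,\infty)$ with

$$f'(s)=a\delta s^{a-1}+O(s^{b-1}),\qquad \delta>0,\quad 0<a<1,\quad b<a. \tag{2}$$

We may increase $b$ so that $b>\max(0,2a-1)$, and then $f(s)=\delta s^a+O(s^b)$. Examples are $f=\delta s^a$ and the perturbation $f=\delta_0+\delta s^a$ of the original model. We set

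$$p=\frac1{1-a},\qquad \nu=\frac2p=2-2a,\qquad B=[(1-a)\delta]^p ,$$

and write $\simeq$ when a ratio tends to one. We shall prove that, for every seed and every $m\ge1$, the following statements hold with probability one.

*(i) There are two adjacent vertices $u,v$ such that*

$$w_{uv}\simeq s_u\simeq s_v\simeq W\simeq Bn^p,\qquad k_u\simeq k_v\simeq n/2, \tag{3}$$

*where $w_{uv}$ is the total weight joining them.*

*(ii) The fraction of links with weight above $w\ge1$, and the fraction of vertices with strength above $s\ge m$, converge respectively to*

$$w^{-\nu}\qquad\text{and}\qquad (s/m)^{-\nu}. \tag{4}$$

*(iii) If $a>1/2$, only finitely many draws miss $u$ and $v$. If $a\le1/2$, the numbers $N_k$ of vertices of degree $k$ satisfy*

$$N_{m+1}\simeq T,\qquad N_{m+r}\simeq J\,\frac{\nu\,\Gamma(r-\nu)}{r!}\quad\text{for each } r\ge2, \tag{5}$$

*where*

$$T=\frac{n^{2-p}}{B(2-p)^2},\qquad J=\left[\frac{m^{2-p}}{B(2-p)}\right]^{\nu}N^{1-2a}\qquad(a<\tfrac12),$$

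$$T=\frac{(\ln N)^2}{\delta^2},\qquad J=\frac{2\ln N}{\delta^2}\qquad(a=\tfrac12).$$

Below, $\mathbb E_n$ is the expectation given the first $n$ steps, and $\Delta$ is the increment in the next step. The positive constants $c,C,\kappa$ change from line to line. In statements about large $n$ they may depend on the realization. We use three standard facts [12,13].

- (F1) If non-negative adapted sequences obey $\mathbb E_nY_{n+1}\le(1+\alpha_n)Y_n+\beta_n-\zeta_n$, then almost surely on $\{\sum(\alpha_n+\beta_n)<\infty\}$ the sequence $Y_n$ has a finite limit and $\sum\zeta_n<\infty$.
- (F2) A martingale converges almost surely on the event that the conditional variances of its increments are summable.
- (F3) The number of occurrences in an adapted sequence of events is finite if the sum of their conditional probabilities is finite. Otherwise it is asymptotic to that sum.

The evolution is best followed through the normalized quantities

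$$y_e=\frac{w_e}{W},\qquad x_i=\frac{s_i}{W},\qquad g_e=\sum_{i\in e}x_i^a ,$$

$$\Phi=\sum_i x_i^{1+a}=\sum_e y_eg_e,\qquad V=\sum_e y_e(g_e-\Phi)^2 .$$

We put $x_i=0$ before $i$ is inserted. Since $x_i\le1$ and $\sum_ix_i=2$, we have $\Phi\le2$. Let $M\ge1$ be the largest strength, and define

$$\tau_n=\tfrac12\delta W^{a-1},\qquad \epsilon_n=M^b/W .$$

The quantity $\epsilon_n$ will control all errors, and it is summable. Indeed, $M$ never decreases, and with probability at least $M/2W$ it is multiplied by at least $1+cM^{a-1}$. Hence $\mathbb E_n\Delta M^{b-a}\le-c\,\epsilon_n$, and (F1) gives $\sum\epsilon_n<\infty$.

We now expand the logarithms of the updates (1). Using $\Delta W=f(s_I)+O(1)$ and $s_i^{2a-1}\le M^b$, we find for every existing link

$$\mathbb E_n\Delta\ln w_e=\tau_ng_e+O(\epsilon_n),\qquad \mathbb E_n\Delta\ln W=\tau_n\Phi+O(\epsilon_n). \tag{6}$$

Both increments have conditional second moment $O(\epsilon_n)$. By (F2),

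$$\ln y_e(n)-\sum_{l<n}\tau_l\,[g_e(l)-\Phi_l]\quad\text{has a finite limit.} \tag{7}$$

Links therefore compete like species of fitness $g_e$. As in Fisher's theorem of natural selection [14], the mean fitness $\Phi$ tends to increase. To prove this, let $\Psi=\sum_is_i^{1+a}=W^{1+a}\Phi$. Insertions only increase $\Psi$, so convexity gives

$$\frac{\Delta\Psi}{\Psi}\ge X:=\frac{1+a}{\Phi}\,q(s_I)\sum_{e\ni I}y_eg_e,\qquad \mathbb E_nX=\frac{(1+a)\tau_n}{\Phi}\sum_ey_eg_e^2+O(\epsilon_n).$$

Since $\Psi\ge M^{1+a}$, we have $0\le X\le CM^{a-1}$. Also $\mathbb E_nX\le CM^a/W$, so $\mathbb E_nX^2=O(\epsilon_n)$. The inequality $\ln(1+X)\ge X-X^2/2$ and Eq. (6) yield

$$\mathbb E_n\Delta\ln\Phi\ge(1+a)\,\tau_n\frac{V_n}{\Phi_n}-C\epsilon_n. \tag{8}$$

Applying (F1) to $\ln(2/\Phi_n)$, we obtain $\Phi_n\to\Phi^*>0$ and $\sum\tau_nV_n<\infty$.

This fixes the growth of the total weight. We have $W\to\infty$ and

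$$\Delta W^{1-a}=(1-a)\delta\,x_I^a+O(W^{b-a}),\qquad \mathbb E_nx_I^a=\Phi_n/2. \tag{9}$$

The martingale part has bounded increments, so it sums to $O(n^{3/4})$. Therefore

$$W^{1-a}\simeq\tfrac12(1-a)\delta\,\Phi^*n,\qquad n\tau_n\to p/\Phi^*,\qquad \epsilon_n=O(n^{-1-\kappa}).$$

In particular, one step moves the vector $y$ by $O(1/n)$ in $\ell^1$, whichever vertex is drawn.

Two consequences follow. First, $|V_{n'}-V_n|\le C[\ln(n'/n)]^a$ for $n\le n'\le2n$. Together with $\sum V_n/n<\infty$, this forces $V_n\to0$. Second, the martingale increments of $\ln\Phi_n$ are $O(1/n)$. Their series still converges after multiplication by $n^{1/4}$, so by partial summation its tail is $O(n^{-1/4})$. Summing Eq. (8) from $n$ to infinity then gives

$$\Phi_n\le\Phi^*+O(n^{-\kappa}). \tag{10}$$

We next show that the relative strengths converge. Consider the measure on $[0,1]^2$ that puts mass $y_e$ at both $(x_i,x_j)$ and $(x_j,x_i)$, for each link $e$ with ends $i,j$. Its marginal puts mass $x_i$ at each point $x_i$. Because $V_n\to0$, every subsequential weak limit is symmetric and is carried by the curve $t^a+\bar t^{\,a}=\Phi^*$. Its marginal therefore gives equal masses to $t$ and $\bar t$. Moreover, the mass at any $t>0$ is an integer multiple of $t$, since it comes from a bounded number of vertices whose $x_i$ approach $t$.

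Suppose that $x_{i_l}(n_l)\to t>0$ for some vertices $i_l$ and steps $n_l\to\infty$. By the preceding remarks, either $\bar t=0$ or $t/\bar t$ is rational. Only countably many $t$ qualify. Every other $t>0$ has a neighborhood that all the $x_i$ eventually avoid. As the steps tend to zero, such a level is eventually never crossed. Taking finer and finer finite grids of these levels shows that $x_i(n)\to x_i^*$ uniformly in $i$.

The set $S=\{i:x_i^*>0\}$ is finite. Indeed, $\sum x_i^*\le2$, and each pair $t,\bar t$ of atoms has a member of size at least $(\Phi^*/2)^{1/a}$. Consequently $\Phi^*=\sum_i(x_i^*)^{1+a}$, and the $g_e$ converge uniformly to limits $g_e^*$ that take finitely many values. Since $y_e\le1$, Eq. (7) implies $g_e^*\le\Phi^*$ for every link.

We must still exclude a hub whose strength is spread over ever more links. Let $H$ be the set of links with $g_e^*=\Phi^*$, and $W'$ the total weight of the others. The gap below $\Phi^*$ provides a rational $p'\in(1,p)$ such that eventually

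$$\mathbb E_nW'_{n+1}\le(1+p'/n)\,W'_n+m .$$

Then (F1), applied to $W'_n/n^{p'}$, gives $W'/W=O(n^{-\kappa})$. Here the set of vertex pairs defining $W'$ is treated as fixed. This is legitimate because $S$ is finite, so there are only countably many possible sets, and the argument applies to each of them.

On $[0,1]$ the second derivative of $x^{1+a}$ is at least $a(1+a)$. Hence, by Eq. (10),

$$\begin{aligned}\frac{a(1+a)}2\sum_i(x_i-x_i^*)^2&\le\Phi_n-\Phi^*-(1+a)\sum_i(x_i^*)^a(x_i-x_i^*)\\&=\Phi_n-\Phi^*+(1+a)\sum_{e\notin H}y_e(\Phi^*-g_e^*)\le Cn^{-\kappa}.\end{aligned}$$

It follows that $x_i-x_i^*$, $g_e-g_e^*$ and $\Phi_n-\Phi^*$ are all $O(n^{-\kappa})$. For $e\in H$ the sum in Eq. (7) now converges, so $y_e$ has a positive limit. Both ends of $e$ then lie in $S$, and $H$ is finite.

We conclude that $z_e=w_e/n^p$ converges in $\ell^1$ to a vector $z^*$ with finite support $H$ and vertex set $S$. Writing $\sigma_i=\sum_{e\ni i}z_e$ and $|z|=\sum_e|z_e|$, the limit satisfies

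$$\varphi_e:=\frac{\delta}{2|z^*|}\sum_{i\in e}(\sigma_i^*)^a=\frac{p\,g_e^*}{\Phi^*}\le p \tag{11}$$

for every link, with equality on $H$.

Many configurations satisfy Eq. (11), for instance a star with equal weights. We prove in the Appendix that, with probability one, the limit does not contain two links with different pairs of ends. Thus $S=\{u,v\}$, $x_u^*=x_v^*=1$ and $\Phi^*=2$. Equation (9) gives $W=Bn^p[1+O(n^{-\kappa})]$. Each hub is drawn with probability tending to $1/2$, and statement (i) follows.

The distributions are determined by the growth of the other links. Let $A_i(n)$ be the product of the factors $1+q(s_i)$ over all draws of $i$ up to step $n$. A link inserted between $i$ and $j$ at step $t$ has weight

$$w_e(n)=\frac{A_i(n)A_j(n)}{A_i(t)A_j(t)}. \tag{12}$$

As in Eq. (6), $\mathbb E_n\Delta\ln A_i=\tau_nx_i^a+O(\epsilon_n)$, with second moment $O(\epsilon_n)$. For a hub this mean is $p/(2n)+O(n^{-1-\kappa})$. Hence $A_u(n)/n^{p/2}$ and $A_v(n)/n^{p/2}$ have positive finite limits.

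For all other vertices simultaneously, and for large $n$,

$$\mathbb E_n\Delta\ln A_j\le\frac{f(s_j)}{2W}\le n^{-1-\kappa}.$$

Each of these $A_j(\infty)$ is therefore finite. To bound them uniformly, fix a rational $\kappa$, and let $Y_j$ be the sum of the increments of $\ln A_j$ over the steps at which the second inequality holds. For small enough $\kappa$, $Y_j=\ln A_j(\infty)$ for all large $j$. The increments are bounded by a constant $c_0$, and their conditional means add up to at most $Cj^{-\kappa}$. Convexity then gives, for $\theta\ge0$,

$$\mathbb E\,e^{\theta Y_j/c_0}\le\exp[C(e^\theta-1)j^{-\kappa}].$$

Taking $e^\theta=j^\kappa$ shows that $\mathbb P(Y_j>K)$ is summable for large $K$. So the $A_j(\infty)$, $j\ne u,v$, are bounded. Also $\sum_j\mathbb EY_j/j<\infty$, so $Y_j\to0$ along a set of indices of density one.

Since only $o(n)$ draws miss the hubs, there is a set of vertices of density one that attach only to the hubs and along which $A_j(\infty)\to1$. We call them regular. Let $h_j(n)$ be the number of draws of $j$. By Eq. (12), the $m$ initial links and the strength of a regular vertex obey

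$$w_e(n)\simeq\Big(\frac n{mj}\Big)^{p/2},\qquad s_j(n)=m\Big(\frac n{mj}\Big)^{p/2}[1+o(1)]+O(h_j) \tag{13}$$

as $j\to\infty$, uniformly in $n\ge mj$. All but $o(N)$ vertices have $h_j=0$. Counting the indices with $(N/j)^{p/2}>w$ proves statement (ii). In particular,

$$\alpha=3-2a. \tag{14}$$

For the degrees we need a bound valid for every $j\ne u,v$. Each draw of $j$ up to step $n$ adds at least $c\,s_j(n)^{a-1}$ to the bounded quantity $\ln A_j$, so $h_j\le Cs_j^{1-a}$. Equation (12) gives $s_j\le C(n/mj)^{p/2}+Ch_j$. Together these imply

$$h_j\le Cs_j^{1-a},\qquad s_j(n)\le C(n/mj)^{p/2}. \tag{15}$$

Seed vertices other than the hubs obey the same bounds with $j$ replaced by $1$. By Eqs. (13) and (15), and since $\sum_{j\ne u,v}h_j=o(n)$,

$$\sum_{j\ne u,v}s_j\ \begin{cases}\simeq n/(1-p/2),&p<2,\\ \simeq n\ln n,&p=2,\\ =O(n^{p/2}),&p>2.\end{cases}$$

We divide by $2W$ and apply (F3). The number of draws that miss the hubs is finite for $a>1/2$, and is asymptotic to $T$ for $a\le1/2$.

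To see how these draws are shared when $a\le1/2$, we embed the process in continuous time [15]. Give each vertex an independent unit-rate Poisson process $\mathcal P_j$, run at speed $s_j$ from its insertion. The successive rings generate the draws (1), and

$$h_j(n)=\mathcal P_j(\Lambda_j),\qquad \Lambda_j=\sum_{l=mj}^{n-1}\frac{s_j(l)\,\xi_l}{2W_l},$$

where the $\xi_l$ are independent unit exponentials. Put $\Theta_n=\sum_{l<n}l^{p/2}\xi_l/2W_l$. Since $\sum l^{-p/2}(\xi_l-1)$ converges, $m^{1-p/2}\Theta_n\simeq J^{p/2}$. Equations (13) and (15) then give, for any fixed $L$,

$$\begin{aligned}\Lambda_j&\le(CJ/j)^{p/2}&&\text{for all } j\ne u,v,\\ \Lambda_j&\simeq(J/j)^{p/2}&&\text{uniformly for all but } o(J)\text{ indices } j\le LJ .\end{aligned} \tag{16}$$

In the second line we used $\Theta_{mj}=o(\Theta_n)$. The term $O(h_j)$ in Eq. (13) is negligible because $h_j\le\varepsilon s_j+C_\varepsilon$ for every $\varepsilon>0$, while $\sum_l\xi_l/W_l<\infty$.

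Fix $r\ge2$ and let $\eta_j$ be the $r$-th point of $\mathcal P_j$, so that $h_j\ge r$ means $\eta_j\le\Lambda_j$. The $\eta_j$ are independent Gamma variables with $\mathbb E\eta^{-\nu}=\Gamma(r-\nu)/\Gamma(r)<\infty$. For rational $C>0$ and $L\ge0$, almost surely,

$$\frac1x\,\#\{j:\ Lx<j\le Cx\,\eta_j^{-\nu}\}\to\mathbb E\,(C\eta^{-\nu}-L)_+\qquad(x\to\infty).$$

Indeed, the means converge to this limit, and the variance of the count is at most its mean. Chebyshev's inequality gives convergence along $x=l^2$, and monotonicity in the two bounds on $j$ fills the gaps. We apply this to Eq. (16) and let $L\to\infty$, which removes the contribution of $j>LJ$. The result is

$$\#\{j:h_j\ge r\}\simeq J\,\frac{\Gamma(r-\nu)}{\Gamma(r)} .$$

Subtracting consecutive values of $r$ gives the second part of Eq. (5).

For the first part, set $\lambda_j=(x/j)^{p/2}$. The sum of those $\mathcal P_j(\lambda_j)$ that are at least $2$ increases with $x$, and its mean is at most $\sum_j\min(\lambda_j,\lambda_j^2)=O(x\ln x)$. By Markov's inequality along $x=2^l$, it is almost surely $o(x^p)$. The seed vertices other than the hubs receive $O(J^{p/2})$ draws. As $T$ is of order $J^p$, almost all the draws that miss the hubs go to added vertices that are drawn exactly once. This completes the proof of (iii).

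Since $\Gamma(r-\nu)/r!\simeq r^{-1-\nu}$ for large $r$, the degrees in the core have the exponent

$$\gamma=3-2a\qquad(a\le\tfrac12). \tag{17}$$

The relation between strength and degree also follows. Along the growth of a hub, Eq. (3) gives $s\simeq B(2k)^p$, that is $\beta=1/(1-a)$. For $a<1/2$, any other fixed neighbor $j$ of a hub has $s_j\simeq C_jn^{p/2}$ by Eqs. (12) and (15). Then (F3) gives

$$s_j\simeq(2-p)B\,n^{p-1}k_j .$$

Among these vertices the relation at a given time is thus linear, with a slope that diverges with the size of the network.

In summary, the scale-free state of the BBV model is unstable against every coupling of the form (2). For $f=\delta_0+\delta s^a$ the parameter $\delta_0$, which determines $\alpha$ and $\gamma$ in the linear model, drops out of both the exponents and the amplitudes in Eqs. (3)–(5), however small $\delta$ is. Two hubs emerge because weight belongs to links. The link between them is reinforced from both ends and grows as $n^p$, while their other links are reinforced essentially from one end and grow as $n^{p/2}$. Our results are asymptotic and do not locate the crossover from the linear regime. They do not cover $a\ge1$, saturating couplings, or rules that forbid parallel links when $m\ge2$. They show that a model with power-law reinforcement needs some limiting mechanism, such as the saturation of Ref. [5], to keep an extensive scale-free topology.

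## Appendix: instability of the other limits

Stochastic approximations in finite dimension are known to avoid unstable equilibria under suitable noise conditions [16]. Here the dimension grows, and the drift is not smooth at vanishing strengths. We therefore argue directly, by showing that two coupled copies of the network separate.

We label each added link by the number of its draw and by its target, so that all configurations lie in one space $\ell^1$. Fix a vector $z^*$ with finite support $H$ and vertex set $S$, and fix the set $G\supseteq H$ of all links inside $S$. Assume that Eq. (11) holds on $G$, with equality on $H$. It then also holds for any link with at most one end in $S$. Assume finally that $H$ contains two links with different pairs of ends.

We shall find $\rho>0$ with the following property: *from any configuration at a sufficiently large step $n_0$, with inner links $G$ and $|z-z^*|<\rho$, the probability of later leaving this ball is bounded below, uniformly in $n_0$.* By Lévy's zero-one law [13], staying in the ball forever with inner links $G$ then has probability zero. There are countably many pairs $(H,G)$, and for each of them countably many balls cover the admissible $z^*$. The claim used in the main text follows.

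Below, $c$ and $C$ are deterministic. We write $\omega$ for any bound that can be made arbitrarily small by taking $\rho$ small and $n_0$ large.

Apart from insertions, a draw of $i$ has probability $\pi_i=\sigma_i/2|z|$ and acts as

$$z\to\theta_n\Big[z+\frac{R_i(z)}n\Big],\qquad R_i(z)_e=\mathbf 1_{e\ni i}\,z_e\,q_n(\sigma_i),$$

where $\theta_n=[n/(n+1)]^p$ and $q_n(\sigma)=n\,q(n^p\sigma)$. By Eq. (2), for $\sigma\ge n^{-p}$,

$$q_n\le C\sigma^{a-1},\qquad |q_n'|\le C\sigma^{a-2},\qquad \sigma q_n=\delta\sigma^a+O(n^{-p(a-b)}\sigma^b).$$

Moreover, $q_n\to\delta\sigma^{a-1}$ in $C^1$ on compact subsets of $(0,\infty)$.

For $e\in H$, the drift $n\,\mathbb E_n\Delta z_e$ depends only on $z_e$, on $|z|$ and on the strengths of the ends of $e$. Near $z^*$ it converges in $C^1$ to $z_e[\delta\sum_{i\in e}\sigma_i^a/2|z|-p]$. Let $\mathcal L$ be the Jacobian of this limit at $z^*$ in the coordinates $H$. It is self-adjoint for the product $\langle\zeta,\zeta'\rangle=\sum_{e\in H}\zeta_e\zeta_e'/z_e^*$, whose norm we write $\|\cdot\|$. Its quadratic form is

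$$\langle\zeta,\mathcal L\zeta\rangle=\frac{a\delta}{2|z^*|}\sum_{i\in S}(\sigma_i^*)^{a-1}\Big(\sum_{e\ni i}\zeta_e\Big)^2-\frac p{|z^*|}\Big(\sum_e\zeta_e\Big)^2 .$$

This is positive when $\zeta$ equals $+1$ and $-1$ on two links with different pairs of ends and vanishes elsewhere. Hence $\mathcal L$ has positive eigenvalues. Let $\lambda$ be the smallest of them, and $\Pi$ the orthogonal projector on the sum of their eigenspaces.

Put $R_i^*=\lim_nR_i(z^*)$ for $i\in S$. These vectors satisfy $\sum_i\pi_i^*R_i^*=pz^*$, and their span contains the range of $\mathcal L$. So the $\Pi R_i^*$ are not all zero. Their weighted mean is zero, because $\mathcal Lz^*=-z^*$. There are therefore $i_1,i_2\in S$ with

$$\Pi(R_{i_1}^*-R_{i_2}^*)\ne0. \tag{A1}$$

Now run two copies $z,z'$ from the same configuration at step $n_0$. Let $d=z-z'$, and let $\zeta$ be its restriction to $H$. Let $Q$ count the draws since the last insertion on which the copies disagreed, and set

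$$\Omega=\sum_{e\notin H}|d_e|+2n^{-p}Q,\qquad D=\|\zeta\|+\Omega .$$

An insertion converts the second term of $\Omega$ exactly into a contribution to the first.

Suppose that both copies are in the ball and that their draws are coupled to agree with maximal probability. They then disagree with probability at most $CD$. We claim that

$$n\,\mathbb E_n\Delta\zeta=\mathcal L\zeta+O(\Omega+\omega D),\qquad n\,\mathbb E_n\Delta\Omega\le\omega D, \tag{A2}$$

$$\|\Delta\zeta\|+|\Delta\Omega|\le\frac Cn,\qquad \mathbb E_n\big(\|\Delta\zeta\|+|\Delta\Omega|\big)^2\le\frac{CD}{n^2}. \tag{A3}$$

The first relation in (A2) is the linearization above.

For the second, consider a common draw $i$, with $\sigma_i\ge\sigma_i'$ say. The bound on $q_n'$ gives

$$|q_n(\sigma_i)-q_n(\sigma_i')|\le C(\sigma_i')^{a-1}\,\frac{\sigma_i-\sigma_i'}{\sigma_i}.$$

Thus, for any set $E$ of links at $i$,

$$\sum_{e\in E}|R_i(z)_e-R_i(z')_e|\le q_n(\sigma_i)\sum_{e\in E}|d_e|+C\Big(\sum_{e\in E}z_e'\Big)^a\,\frac{\sigma_i-\sigma_i'}{\sigma_i}. \tag{A4}$$

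The common draw has probability at most $\sigma_i/2|z|$. Take for $E$ the links at $i$ outside $H$, whose mass is below $\rho$, and sum over $i$. The contribution to $n\,\mathbb E_n\Delta\Omega$ is at most

$$\sum_{e\notin H}(\varphi_e+\omega)|d_e|+C\rho^aD\le p\,\Omega+\omega D .$$

The term $p\,\Omega$ is cancelled by $\theta_n=1-p/n+O(n^{-2})$. A disagreement increases $n\Omega$ by at most $C\rho^a+2n^{1-p}$, so disagreements contribute at most $\omega D$. This proves (A2).

The first bound in (A3) follows from $|R_i(z)|\le C\sigma_i^a$. Using (A4) with all the links at $i$ shows that $\mathbb E_n(\|\Delta\zeta\|+|\Delta\Omega|)\le CD/n$. The product of these two bounds gives the second bound in (A3).

The separation of the copies is measured by

$$Z=U-\chi\|\zeta\|-K\Omega,\qquad U=\|\Pi\zeta\|,$$

with constants $0<\chi\le1\le K$. When $Z>0$ we have $\Omega\le U/K$ and $D\le2\|\zeta\|\le2U/\chi$. By convexity and (A2),

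$$n\,\mathbb E_n\Delta U\ge\lambda U-C\Omega-\omega D .$$

Next we use $\langle\zeta,\mathcal L\zeta\rangle\le CU^2$, Eq. (A3), and the inequality $\|\zeta+h\|\le\|\zeta\|+(\langle\zeta,h\rangle+\|h\|^2/2)/\|\zeta\|$. They give

$$n\,\mathbb E_n\Delta\|\zeta\|\le CU+C\Omega+\omega D+C/n .$$

Choose $\chi$ small, then $K$ large, then $\omega$ small. We obtain

$$n\,\mathbb E_n\Delta Z\ge cD-C/n\qquad\text{whenever } Z>0. \tag{A5}$$

To start the separation, condition the first copy to draw $i_1$ and the second to draw $i_2$ during $L$ steps, with $n_0\gg L$. Use the maximal coupling afterwards. Unless a copy has already left the ball, these $L$ steps produce

$$\zeta=\frac L{n_0}\big[R_{i_1}^*-R_{i_2}^*+O(\omega)\big],\qquad \Omega\le\frac{\omega L}{n_0}.$$

By (A1), if $\chi$ and $\omega$ were chosen small enough, then $Z\ge Z_0:=c_1L/n_0$, with $c_1>0$ independent of $L$.

Stop when a copy leaves the ball or when $Z<Z_0/2$. Before that time $D\ge Z\ge c_1L/2n$, so for large $L$ the right side of (A5) is at least $cD/2$. Take $\mu=c_2n_0$, with $c_2$ small and independent of $L$. Equations (A3) and (A5) give

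$$\mathbb E_n\,e^{-\mu\Delta Z}\le1-\frac{c\mu D}{2n}+\frac{C\mu^2D}{n^2}\le1-\frac{c_3}n$$

for some $c_3>0$. Since $Z$ is bounded in the ball and $\prod_n(1-c_3/n)=0$, the stopping time is almost surely finite. By optional stopping, the probability of stopping with $Z<Z_0/2$ is at most $e^{-c_1c_2L/2}$. This is below $1/2$ for large $L$.

Hence one of the two conditioned copies leaves the ball with probability at least $1/4$. Inside the ball, each prescribed draw has probability at least $c$. The unconditioned network therefore leaves the ball with probability at least $c^L/4$, uniformly in $n_0$. This completes the proof.
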